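\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Completeness of psi-series]{Completeness of psi-series for the Lorenz system\\ and for nonlinear Fuchsian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex singularity of the Lorenz system which is reached along a smooth arc is given by a convergent psi-series, and that this fails for rectifiable paths. This answers a question of Viswanath and \c{S}ahuto\u{g}lu. We also prove Tahara's uniqueness conjecture for nonlinear Fuchsian partial differential equations of any order, and determine the solutions that tend to zero along a ray. Both proofs rest on Fuchsian reduction.
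\end{abstract}

\maketitle

\part*{Introduction}

This paper is about the converse of Fuchsian reduction. That method starts from a leading term found by formal calculation and solves a Fuchsian equation for the remainder; logarithms appear at resonances. It produces singular solutions, but it does not tell whether it produces all of them. A familiar example is the Lorenz system in complex time:
\begin{equation}\label{eq:lorenz}
\dot X=\sigma(Y-X),\qquad \dot Y=rX-Y-XZ,\qquad \dot Z=XY-bZ .
\end{equation}
It has solutions given by \textit{psi-series}
\begin{equation}\label{eq:psi}
X=\pm\frac{2i}{\tau}\Bigl(1+\sum_{k\ge1}P_k(\log\tau)\tau^k\Bigr),\qquad \tau=t-t_0,
\end{equation}
where the $P_k$ are polynomials involving two arbitrary constants.

These series were studied by Tabor and Weiss \cite{TW}, and their convergence in \cite{MZ} and \cite{VS}. In \cite{LT}, Levine and Tabor resummed them formally into elliptic functions and found singularities clustering on remote sheets. In \cite{VS}, Viswanath and \c{S}ahuto\u{g}lu asked whether every singularity is of the form \eqref{eq:psi}. As far as we know, this has remained open. Results of this kind are known for classes of second-order equations free of logarithms, and they hold along all rectifiable paths (\cite{Sh}, \cite{FH}). We shall prove that for \eqref{eq:lorenz} the answer is yes along smooth arcs and no along rectifiable paths. The difficulty is to show that a singular solution has the expected leading term.

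For partial differential equations, it is not clear even that the leading term forces the expansion. Let
\[
(t\partial_t)^mu=F\bigl(t,x,((t\partial_t)^j\partial_x^\alpha u)\bigr)
\]
be a Fuchsian equation in the sense of G\'erard and Tahara \cite{GT}. Its solutions of order $O(|t|^a)$, $a>0$, were classified by Tahara and Yamazawa \cite{TYz}. If all the characteristic exponents have negative real parts, there is only one. Tahara proved that uniqueness persists under a logarithmic rate of decay \cite{T1}, and conjectured that no rate is needed (see \cite{T3}). He treated the orders $m=1$ and $m=2$ in \cite{T2} and \cite{T3}. We shall prove the conjecture for every $m$, with the optimal smallness condition, and treat exponents of arbitrary sign as well.

Our starting point is the paper \cite{TY} of Tahara and Yamane. At a resonance they keep the logarithms, pass to a Fuchsian equation with singular coefficients, and solve it in steps of order $O(|t|^{ak})$ whatever the exponents are. We apply the reduction to a \textit{given} solution. Two further devices are borrowed: the use of almost conserved quantities, which goes back to Painlev\'e, and a quadratic iteration on shrinking domains of Kolmogorov's type.

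The paper has two parts, with independent notation. Part~\ref{part:L} deals with \eqref{eq:lorenz}. In Part~\ref{part:F} we study Fuchsian partial differential equations, allowing singular coefficients as in \cite{TY}.

\part{Singularities of the Lorenz system}\label{part:L}

\section{Main result}

Let $\sigma\ne0$, $r$ and $b$ be complex numbers. Suppose that a solution to \eqref{eq:lorenz} has been continued analytically along a path, except for its end point $t_0$. We call $t_0$ a \textit{singularity} if the continuation cannot be completed. If $X\not\equiv0$, then
\begin{equation}\label{eq:YZ}
Y=X+\dot X/\sigma,\qquad Z=r-(\dot Y+Y)/X,
\end{equation}
so it is enough to describe $X$. Sectors are taken in the universal covering of the punctured plane, and have finite opening.

\begin{definition}
We call $t_0$ a \textit{psi-singularity} if the final part of the path lies in a sector with vertex $t_0$ and $X$ is given there by a series \eqref{eq:psi} which, in every sector, converges uniformly for small $|\tau|$.
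\end{definition}

\begin{theorem}\label{thm:arc}
If the path is of class $C^1$ up to its end point, with non-vanishing tangent, then a singularity at its end point is a psi-singularity.
\end{theorem}

\begin{corollary}
If a solution is holomorphic in a disc or a strip, its singularities on the boundary are psi-singularities and form a discrete set. In particular, no circle or line is a natural boundary.
\end{corollary}

\begin{proof}
Approach a boundary point along the normal. The regular points form an open set, and near a psi-singularity the series \eqref{eq:psi} is holomorphic at all the other boundary points.
\end{proof}

\begin{theorem}\label{thm:rect}
Assume $br\neq0$ and $(b-2\sigma)(b+3\sigma-1)\ne0$. Then every non-constant solution with $X\not\equiv0$ has a psi-singularity. It can also be continued along a rectifiable path, with end point $t_0$, on which $(t-t_0)X$ is unbounded. This $t_0$ is a singularity but not a psi-singularity.
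\end{theorem}

\begin{example}$[\sigma=10,\ r=28,\ b=8/3]$
Both theorems apply. A trajectory on the attractor is bounded for real $t$, hence holomorphic in a strip. Unless it is an equilibrium, it has singularities, and those on the boundary of its maximal strip are all of the form \eqref{eq:psi}.
\end{example}

We make no claim about rectifiable paths for the parameters excluded in Theorem~\ref{thm:rect}.

\section{Reduction to a Fuchsian system}

Set $X=2iq$ and $B=X^2/2-\sigma Z+\sigma(r-1)$. Then \eqref{eq:lorenz} becomes
\begin{equation}\label{eq:L}
\dot q=p,\qquad \dot p=2q^3+Bq-\alpha p,\qquad \dot B=cq^2-bB+d,
\end{equation}
where $\alpha=1+\sigma$, $c=4\sigma-2b$ and $d=b\sigma(r-1)$. This system is invariant under $(q,p)\mapsto(-q,-p)$. We introduce
\[
w=1/q,\qquad v=p/q^2,\qquad a=B/q^2,\qquad V=(v-1,a).
\]
Since $\dot w=-v$, we may take $w$ as the independent variable where $v\neq0$. We obtain the Fuchsian system
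\begin{equation}\label{eq:chart}
w\frac{dv}{dw}=\frac{2v^2-2-a}{v}+\alpha w,\qquad
w\frac{da}{dw}=2a-\frac{w(c-ba+dw^2)}{v}.
\end{equation}
It has the form
\[
w\frac{dV}{dw}=\mathcal AV+O(|V|^2+|w|),\qquad
\mathcal A=\begin{pmatrix}4&-1\\0&2\end{pmatrix}.
\]
The Hermitian part of $\mathcal A$ is larger than $1.8$. Hence there are $\delta_0\in(0,1/2)$ and $K>0$ such that $|w|\,d|V|/d|w|\ge\frac32|V|-K|w|$ along each ray, as long as $|V|,|w|\le\delta_0$. By integration,
\begin{equation}\label{eq:radial}
|V(w)|\le|w/w'|^{3/2}|V(w')|+2K|w|\qquad(0<w/w'\le1).
\end{equation}
In particular, if $w'$ and $V(w')$ are small enough, $V$ can be continued along the whole segment from $w'$ to $0$, and $V=O(|w|)$ there.

\begin{lemma}\label{lem:local}
There is $\delta>0$ with the following property. Suppose that $|V|\le\delta$ and $w=w_1$, $0<|w_1|\le\delta$, at a point $t_1$. Then there is $t_*$ with $|t_1-t_*+w_1|\le|w_1|/10$ such that the solution continues holomorphically to
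\[
\Bigl\{0<|t-t_*|<3|w_1|,\ \Bigl|\arg\frac{t-t_*}{t_1-t_*}\Bigr|<3\pi\Bigr\}
\]
and has a psi-singularity at $t_*$.
\end{lemma}

\begin{proof}
Set $\zeta=\log(w/w_1)$. By continuous dependence on the data, $V$ exists for $|\re\zeta|\le2$, $|\im\zeta|\le4\pi$, and is as small as we wish if $\delta$ is small. By \eqref{eq:radial}, the same is true on $\Sigma=\{\re\zeta\le2,\ |\im\zeta|\le4\pi\}$, and $V=O(|w|)$ there. Integrating $dt=-dw/v$, we find $t_*$ such that
\[
t-t_*=-w(1+h),
\]
where $h$ is the mean of $1/v-1$ over the segment $[0,w]$. Thus $h$ is small and $h=O(|w|)$. The map $\zeta\mapsto\zeta+\log(1+h)$ is close to the identity, and its derivative $1/(v(1+h))$ is close to $1$. It is therefore injective on the convex set $\Sigma$. By Rouch\'e's theorem its image contains $\{\re\zeta<3/2,\ |\im\zeta|<7\pi/2\}$. This gives the continuation.

Now set $\tau=t-t_*$, $\vartheta=\tau\,d/d\tau$ and $(u_1,u_2,u_3)=(\tau q,\tau^2p,\tau^2B)$. We have shown that $(u_1,u_2,u_3)\to(-1,1,0)$ as $\tau\to0$. Moreover,
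\begin{gather*}
\vartheta u_1=u_1+u_2,\qquad \vartheta u_2=2u_2+2u_1^3+u_1u_3-\alpha\tau u_2,\\
\vartheta u_3=2u_3+\tau(cu_1^2-bu_3)+d\tau^3,\qquad\vartheta\tau=\tau .
\end{gather*}
This is an autonomous system in the time $\log\tau$, with eigenvalues $-1,4,2,1$ at $(-1,1,0,0)$. Our solution lies on the unstable manifold, which is holomorphic. By the Poincar\'e--Dulac theorem (see \cite{IY}), the system on that manifold is holomorphically equivalent to a polynomial one with only resonant terms. The latter is triangular, and its solutions have components $C\tau$, $\tau^2Q_2(\log\tau)$ and $\tau^4Q_4(\log\tau)$, with polynomials $Q_2,Q_4$. So $u_1$ is a convergent power series in these three quantities. This is \eqref{eq:psi}.
\end{proof}

Next we rescale. For $\varepsilon\in\mathbb C\setminus\{0\}$ and a point $t_1$, the functions $(\varepsilon q,\varepsilon^2p,\varepsilon^2B)(t_1+\varepsilon s)$, again denoted by $(q,p,B)$, satisfy
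\begin{equation}\label{eq:eps}
q'=p,\qquad p'=2q^3+Bq-\varepsilon\alpha p,\qquad B'=\varepsilon(cq^2-bB)+\varepsilon^3d .
\end{equation}
The quantity $H=p^2-q^4-Bq^2$ satisfies
\begin{equation}\label{eq:H}
H'=-2\varepsilon\alpha p^2-B'q^2 .
\end{equation}
For $\varepsilon=0$, both $B$ and $H$ are constant and $(q')^2=q^4+Bq^2+H$. We denote a solution of this limit system by $\bar q$. It is meromorphic in $\mathbb C$, and $\bar q=\pm(s-s^0)^{-1}+O(s-s^0)$ at a pole $s^0$. If $\bar q$ is not constant and $(B,H)\ne(0,0)$, it has infinitely many poles. Indeed, it is an elliptic function, the reciprocal of a sine (if $H=0$), or a tangent (if $4H=B^2$).

\begin{lemma}\label{lem:S}
If $|B|\le1$ and $|H|\le1$, there is $S\in[1,2]$ with $|\bar q(S)|<4$.
\end{lemma}

\begin{proof}
Otherwise $\bar w=1/\bar q$ satisfies $|\bar w|\le1/4$ on $[1,2]$. Since $(\bar w')^2=1+B\bar w^2+H\bar w^4$, the derivative $\bar w'$ stays within $0.1$ of $1$, or within $0.1$ of $-1$. Then $|\bar w(2)-\bar w(1)|\ge0.9$, a contradiction.
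\end{proof}

\begin{lemma}\label{lem:pole}
Let $s^0$ be a pole of $\bar q$ and let $\eta>0$ be small enough. Suppose that a sequence of rescaled solutions, with $\varepsilon=\varepsilon_k\to0$, converges at $s^0-\eta$ to the limit solution. Then for large $k$, Lemma~\ref{lem:local} gives a psi-singularity $s_k^*$ with $|s_k^*-s^0|<\eta/5$. The $k$-th solution continues holomorphically to the disc $|s-s^0|<2\eta$ slit along either of the two vertical half-lines issuing from $s_k^*$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the residue is $-1$. At $s^0-\eta$ the limit solution has $w=\eta+O(\eta^3)$ and $V=O(\eta^2)$. Undoing the rescaling leaves $V$ unchanged and multiplies $w$ by $\varepsilon_k$. So Lemma~\ref{lem:local} applies for large $k$, and its domain contains both slit discs.
\end{proof}

\section{Proof of Theorem~\ref{thm:arc}}

Let $\gamma:[0,\Lambda]\to\mathbb C$ be the path, parametrized by arc length. We shall show that the singularity $t_0=\gamma(\Lambda)$ is one of the points given by Lemma~\ref{lem:local}, up to symmetry. Assume that it is not. The sets
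\[
\mathcal K_R=\{(q,p,B)\,;\ |q|\le4R,\ |B|\le R^2,\ |H|\le R^4\}
\]
are compact, increase with $R$ and exhaust $\mathbb C^3$.

\begin{proposition}\label{prop:step}
Under this assumption there are $R_0,C>0$ with the following property. If $R\ge R_0$ and the solution lies in $\mathcal K_R$ at $\gamma(\xi)$, $\xi<\Lambda$, then it lies in $\mathcal K_{R+C}$ at some $\gamma(\xi')$ with $\xi+1/R\le\xi'<\Lambda$.
\end{proposition}

\begin{proof}
Otherwise there are $R_k\ge k$ and $\xi_k$ for which the assertion fails with $C=k$. We rescale at $\gamma(\xi_k)$ with $\varepsilon_k=\gamma'(\xi_k)/R_k$. The rescaled values at $s=0$ lie in $\mathcal K_1$. Along a subsequence they converge to the data of a limit solution $\bar q$. Take $S$ as in Lemma~\ref{lem:S}. Since $\gamma'$ is uniformly continuous, the rescaled path, until it ends or passes $\re s=2$, is a graph $s+i\psi_k(s)$ with $\psi_k\to0$ uniformly.

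The function $\bar q$ has finitely many poles on $[0,S]$, and none at $0$ or $S$. Choose $\eta$ so small that Lemma~\ref{lem:pole} applies to each of them, and that their discs of radius $2\eta$ are disjoint and contain no other pole, nor $0$ or $S$. We follow the graph from left to right.

Consider a segment of $[0,S]$ between the intervals $(s^0-\eta,s^0+\eta)$. If the rescaled solutions converge at its left end, they converge uniformly in a complex neighborhood of it. For large $k$ the graph lies in that neighborhood, so the path cannot end there.

Consider next an interval around a pole $s^0$. If the graph reached $s_k^*$, this would be its end point, because the solution is unbounded there. Our assumption excludes this. So the graph misses one of the two closed vertical half-lines from $s_k^*$, and stays in the corresponding slit disc. Hence the path does not end over this interval either. The slit disc is simply connected and contains the upper or the lower half of the circle $|s-s^0|=\eta$. So the continuation along the graph agrees with the continuation along that half circle. After passing to a subsequence, the half circle does not depend on $k$. The limit solution is holomorphic on it, and so the rescaled solutions converge uniformly near it, up to $s^0+\eta$.

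After finitely many steps we reach $S+i\psi_k(S)$, which is not the end point. There $|q|<4$ for large $k$. This value is obtained by continuation along a contour of bounded length, on which the rescaled solutions are uniformly bounded. By \eqref{eq:eps} and \eqref{eq:H}, the quantities $B$ and $H$ change by $O(|\varepsilon_k|)$ along it. So the final value lies in $\mathcal K_{1+C'|\varepsilon_k|}$, with $C'$ independent of $k$. In the original variables it lies in $\mathcal K_{R_k+C'}$, and we have travelled a length of at least $1/R_k$. This is a contradiction for $k>C'$.
\end{proof}

\noindent\textit{End of Proof of Theorem~\ref{thm:arc}.}
Take $R\ge R_0$ such that the solution lies in $\mathcal K_R$ at $\gamma(0)$. Applying Proposition~\ref{prop:step} repeatedly, we get $\Lambda\ge\sum_{j\ge0}(R+jC)^{-1}=\infty$, which is absurd. \qed

\section{Rectifiable paths}

In this section the assumptions of Theorem~\ref{thm:rect} are in force.

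\begin{lemma}\label{lem:entire}
An entire solution with $X\not\equiv0$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:YZ}, $Z$ is a linear combination of $1$, $\dot X/X$ and $\ddot X/X$. If $X$ is a polynomial, then $Z$ is entire and bounded, hence constant. So $XY=bZ$ is constant. Since $\deg Y=\deg X$, all three functions are constant.

Let $X$ be transcendental. Call a meromorphic function small if its Nevanlinna characteristic is $o(T(\varrho,X))$ outside a set of radii $\varrho$ of finite measure. By the lemma on the logarithmic derivative \cite{Hay}, the entire function $Z$ is small, and so is $XY=\dot Z+bZ$. We have $Y\not\equiv0$, for otherwise $Z=r$ and $br=0$. The zeros of $X$ are among those of the small function $XY$. Hence $Y/X=1+\dot X/(\sigma X)$ is small too. Then $X^2=XY/(Y/X)$ is small, which is impossible.
\end{proof}

The next lemma is where the logarithm matters. It gives a rigorous form to the clustering observed in \cite{LT}.

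\begin{lemma}\label{lem:next}
Let $t_*$ be a singularity given by Lemma~\ref{lem:local}, approached along a ray of the variable $w$. Then there are paths of arbitrarily small length which leave this ray and lead to another such singularity $t_*'\ne t_*$, again along a ray of $w$. Once $t_*'$ is chosen, the starting point may be taken as close to $t_*$ as we wish, with the same bound on the length.
\end{lemma}

\begin{proof}
Since $V\to0$ on the given ray, $V$ can be continued through any prescribed angle along every sufficiently small circle, and remains small. By \eqref{eq:radial}, it is then defined near $w=0$ on each ray $\arg w=\varphi$, and tends to $0$. Let $\varrho(\varphi)\le\delta_0$ be the largest radius such that $|V|<\delta_0$ on this ray for $0<|w|<\varrho(\varphi)$. We claim that $\inf_\varphi\varrho(\varphi)=0$.

Suppose not. Then $V=O(|w|)$ by \eqref{eq:radial}, uniformly in $\arg w\in\mathbb R$. Set $v_1=(c-\alpha)/3$ and $W=V-w(v_1,c)$. By \eqref{eq:chart} we have $w\,dW/dw=\mathcal AW+O(|w|^2)$. The argument for \eqref{eq:radial} gives $W=O(|w|^{3/2})$, again uniformly. The second equation in \eqref{eq:chart} now yields
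\[
w\frac{d}{dw}\Bigl(\frac{a-cw}{w^2}\Bigr)=\kappa+O(|w|^{1/2}),
\]
where
\[
\kappa=c(b+v_1)=\tfrac23(2\sigma-b)(b+3\sigma-1)\ne0 .
\]
So $a$ is unbounded as $\arg w\to\infty$ on a small circle. This contradicts $|V|<\delta_0$ and proves the claim.

Choose $w_k=\varrho(\varphi_k)e^{i\varphi_k}\to0$ with $|V(w_k)|=\delta_0$. The corresponding time $\hat t_k$ satisfies $|\hat t_k-t_*|\le2|w_k|$. We rescale at $\hat t_k$ with $\varepsilon_k=w_k$. The rescaled data are $(1,v(w_k),a(w_k))$. Along a subsequence they converge to $(1,\bar v,\bar a)$ with $|(\bar v-1,\bar a)|=\delta_0$. The limit $\bar q$ is not constant, and $(B,H)=(\bar a,\bar v^2-1-\bar a)\ne(0,0)$. So it has a pole $s^0$ with $|s^0|>3$. Join $0$ to $s^0-\eta$ by a smooth path avoiding the poles. For large $k$, Lemma~\ref{lem:pole} gives a singularity $t_*'$ with $(t_*'-\hat t_k)/w_k$ close to $s^0$. In particular $t_*'\ne t_*$.

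The required path runs along a small circle in $w$ to the angle $\varphi_k$, then radially out to $w_k$, then along the rescaled path above, and finally along a ray of $w$ to $t_*'$. Recall that $|dt|\le2|dw|$. The length is therefore $O(|w_k|)$ for every circle of radius less than $|w_k|/(1+|\varphi_k|)$ along which the continuation is possible.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:rect}.}
By Lemma~\ref{lem:entire}, the Taylor series of the solution has a finite radius of convergence. The proof of Theorem~\ref{thm:arc}, applied to a radius, gives a singularity $t_1$ as in Lemma~\ref{lem:local}. By Lemma~\ref{lem:next} we find inductively singularities $t_2,t_3,\dots$ and paths from points $\tilde t_j$ near $t_j$ to $t_{j+1}$. With $D_j=|t_{j+1}-t_j|>0$, we arrange that the $j$-th path has length at most $D_{j-1}/10$ for $j\ge2$, and that
\[
|\tilde t_j-t_j|\le D_j/10,\qquad |q(\tilde t_j)|\ge j/D_j .
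\]
Then $D_j\le D_{j-1}/9$. Follow the $j$-th path as far as $\tilde t_{j+1}$, for each $j$ in turn. The resulting path is rectifiable and ends at $t_0=\lim t_j$. Since $|\tilde t_j-t_0|\ge D_j/2$, we have $|(\tilde t_j-t_0)q(\tilde t_j)|\ge j/2$. \qed

\part{Small solutions to nonlinear Fuchsian equations}\label{part:F}

\section{A structure theorem}

Let $x\in\mathbb C^n$, $\vartheta=t\partial_t$ and $I_m=\{(j,\alpha);\ j+|\alpha|\le m,\ j<m\}$. We use the following notation.
\begin{itemize}
\item $D_r=\{x;\ \max_i|x_i|<r\}$, and $\|\cdot\|_r$ is the supremum norm on $D_r$.
\item $[u(t)]_r=\max_{j<m}\|\vartheta^ju(t)\|_r$.
\item $S(\varepsilon)=\{0<|t|<\varepsilon(\arg t)\}$, in the universal covering of $\mathbb C\setminus\{0\}$. Here $\varepsilon$ is a positive continuous function, which we may take even and decreasing in $|\arg t|$.
\item $\Ot_b$ is the set of germs of holomorphic functions on some $S(\varepsilon)\times D_r$ which are $O(|t|^b)$ as $t\to0$ in each sector, uniformly in $x$. We set $\Ot_+=\bigcup_{b>0}\Ot_b$.
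\item $\mathcal E_b$ is the set of germs of functions on some $(0,T)\times D_r$, of class $C^m$ in $t$ and holomorphic in $x$, with $[u(t)]_r=O(t^b)$.
\end{itemize}
By Cauchy's estimates, $\Ot_b\subset\mathcal E_b$.

We consider
\begin{equation}\label{eq:F}
C(\vartheta,x)u=G\bigl(t,x,(\vartheta^j\partial_x^\alpha u)_{(j,\alpha)\in I_m}\bigr)=:G[u].
\end{equation}
Here $C(\lambda,x)$ is a monic polynomial of degree $m$ in $\lambda$, with holomorphic coefficients on $D_{R_0}$. Its roots $\lambda_i(x)$ are the characteristic exponents. We assume:
\begin{itemize}
\item[(F1)] $G(t,x,U)$ is holomorphic on $S(\varepsilon)\times D_{R_0}\times\{|U|<L\}$.
\item[(F2)] For some $s>0$ we have $G(t,x,0)=O(|t|^s)$, $\partial_UG(t,x,0)=O(|t|^s)$ and $\partial_U^2G(t,x,U)=O(1)$ as $t\to0$ in each sector, uniformly in $x$ and $U$.
\end{itemize}
The holomorphic equations of \cite{GT} are included, with $s=1$. We shall use the following result.

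\begin{theorem}[{\cite[Theorem 4.1]{TY}}]\label{thm:TY}
Under {\rm(F1)} and {\rm(F2)}, the equation \eqref{eq:F} has a solution in $\Ot_+$.
\end{theorem}

Let $\ell\le m$ be the highest order of the $x$-derivatives on which $G$ depends. Let $\mu$ be the number of exponents with $\re\lambda_i(0)>0$. A \textit{solution on a ray} is a solution on $(0,T)\times D_R$, $R\le R_0$, of class $C^m$ in $t$ and holomorphic in $x$, whose derivatives lie in the domain of $G$.

\begin{theorem}\label{thm:F}
Assume {\rm(F1)} and {\rm(F2)}.
\begin{itemize}
\item[(1)] Suppose that $\re\lambda_i(0)\ne0$ for all $i$. Then there are $\varepsilon_0,R_1>0$ such that every solution on a ray with $R\le R_1$ and
\begin{equation}\label{eq:small}
\limsup_{t\to+0}\,[u(t)]_R<\varepsilon_0R^{2\ell}
\end{equation}
coincides near the origin with a solution in $\Ot_+$.
\item[(2)] Suppose that $C(i\xi,\cdot)\not\equiv0$ for every $\xi\in\mathbb R$. Then the same conclusion holds for every solution on a ray with $[u(t)]_R\to0$.
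\item[(3)] The solutions in $\Ot_+$ are parametrized one-to-one by $\mu$ germs of holomorphic functions of $x$, through the map $h\mapsto u^h$ of \S\ref{sec:proof}. If $\mu=0$, there is exactly one.
\end{itemize}
\end{theorem}

For holomorphic $G$, a parametrization as in (3) is due to \cite{TYz}. The main point is that (1) and (2) require no rate of decay. Tahara's conjecture is the following special case.

\begin{corollary}
Suppose that $\re\lambda_i(0)<0$ for all $i$, and let $u_0$ be the solution in $\Ot_+$. Let $u$ be a holomorphic solution on $S\times D_{R_0}$, where $S$ is a sector with vertex $0$. If
\[
\liminf_{R\to0}\ R^{-2m}\limsup_{S\ni t\to0}\|u(t)\|_R=0,
\]
in particular if $u$ tends to $0$ uniformly near $x=0$, then $u=u_0$.
\end{corollary}

\begin{proof}
After a rotation, the positive axis lies inside $S$. Cauchy's estimates in $t$ give \eqref{eq:small} for some small $R$. Apply (1) and (3).
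\end{proof}

\begin{example}$[$the power $R^{2\ell}$ is optimal$]$
For $1\le\ell\le m$, the equation $(\vartheta+1)^mu=(\partial_{x_1}^\ell u)^2$ has the two solutions $0$ and $(\ell!/(2\ell)!)^2x_1^{2\ell}$.
\end{example}

\begin{example}$[$the condition in (2) is optimal$]$
Suppose that $C(i\xi,\cdot)\equiv0$, and set $u=t^{i\xi}/\log t$. Then $C(\vartheta,x)u=\sum_{k=1}^m g_k(x)t^{-ik\xi}u^{k+1}$ with holomorphic $g_k$. This equation satisfies (F1) and (F2). Its solution $u$ tends to $0$ but is not in $\Ot_+$.
\end{example}

\begin{example}$[m=2,\ \mu=1]$
In $\partial_t^2u-\Delta u=e^u$, set $u=\log(2/t^2)+v$. We get $(\vartheta+1)(\vartheta-2)v=t^2\Delta v+2(e^v-1-v)$. So the solutions with $[v(t)]_R\to0$ form a single family with one arbitrary function. A family of this kind was constructed in \cite{KL}.
\end{example}

\section{Preliminary estimates}

By (F2), for small $t$ in a given sector we have
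\begin{gather}
|G(t,x,U)|\le K(|t|^s+|U|^2),\label{eq:G1}\\
|G(t,x,U)-G(t,x,U')|\le K(|t|^s+|U|+|U'|)\,|U-U'|.\label{eq:G2}
\end{gather}
For $V={}^t(v,\vartheta v,\dots,\vartheta^{m-1}v)$, the equation $C(\vartheta,x)v=g$ reads $\vartheta V=A(x)V+g\,e_m$, where $A$ is the companion matrix.

Let $b\in\mathbb R$ be different from all the $\re\lambda_i(0)$. Let $\Pi_+(x)$ and $\Pi_-(x)$ be the spectral projections of $A(x)$ for $\re\lambda>b$ and $\re\lambda<b$. They are holomorphic on a small polydisc, on which, for some $M,\gamma>0$,
\[
|\rho^{A}\Pi_+|\le M\rho^{b+\gamma}\quad(0<\rho\le1),\qquad
|\rho^{A}\Pi_-|\le M\rho^{b-\gamma}\quad(\rho\ge1).
\]
If $V$ and $g$ are $O(t^b)$, variation of constants gives, for $0<t\le T$,
\begin{equation}\label{eq:var}
V(t)=\Bigl(\frac tT\Bigr)^{A}\Pi_+V(T)
-\int_t^T\Bigl(\frac t\tau\Bigr)^{A}\Pi_+e_m\,g(\tau)\frac{d\tau}\tau
+\int_0^t\Bigl(\frac t\tau\Bigr)^{A}\Pi_-e_m\,g(\tau)\frac{d\tau}\tau .
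\end{equation}

\begin{lemma}\label{lem:lin}
{\rm(i)} If $g=O(t^b)$ is continuous in $t$ and holomorphic in $x$, then $Cv=g$ has a solution in $\mathcal E_b$. If $g\in\Ot_b$, it has one in $\Ot_b$.

{\rm(ii)} The solutions to $Cv=0$ in $\mathcal E_b$ are the first components of $t^{A(x)}\Phi(x)$, where $\Phi$ is holomorphic and $\Pi_-\Phi=0$. They belong to $\Ot_b$.
\end{lemma}

\begin{proof}
The two integrals in \eqref{eq:var} define a solution in $\mathcal E_b$. If $g\in\Ot_b$, we continue it along the circles $|t|=\text{const}$ by the linear equation. By Gronwall's lemma the bound persists in each sector. Part (ii) is \eqref{eq:var} with $g=0$.
\end{proof}

The following proposition is the essential step. The loss of derivatives is paid for by the quadratic gain in \eqref{eq:G1}.

\begin{proposition}\label{prop:gap}
Suppose that $\re\lambda_i(0)\ne0$ for all $i$. There are $\varepsilon_0,R_1>0$ such that \eqref{eq:small} with $R\le R_1$ implies $[u(t)]_{R/2}=O(t^a)$ for some $a>0$.
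\end{proposition}

\begin{proof}
Take $b=0$, and $R_1\le1$ so small that the bounds above hold on $D_{R_1}$. For a small $t_0\in(0,1)$, set
\[
r_k=\frac R2(1+2^{-k}),\qquad t_k=t_0^{2^k},\qquad N_k=\sup_{0<t\le t_k}[u(t)]_{r_k}.
\]
By Cauchy's estimates, for $t\le t_k$ the arguments of $G$ are bounded on $D_{r_{k+1}}$ by $\ell!\,(2^{k+2}/R)^\ell N_k$. We use \eqref{eq:G1} and \eqref{eq:var} with $T=t_k$. Since $t_{k+1}/t_k=t_k$, we obtain
\[
N_{k+1}\le Mt_k^\gamma N_k+K_1t_k^s+K_14^{\ell k}R^{-2\ell}N_k^2,
\]
where $K_1$ is independent of $k$, $R$ and $u$. So $d_k=3K_14^{\ell(k+1)}R^{-2\ell}N_k$ satisfies
\[
d_{k+1}\le4^\ell Mt_k^\gamma d_k+3K_1^24^{\ell(k+2)}R^{-2\ell}t_k^s+\tfrac13d_k^2 .
\]
Set $\varepsilon_0=(6K_14^\ell)^{-1}$. If $t_0$ is small enough, then $d_0\le1/2$ by \eqref{eq:small}, and for all $k\geq0$
\[
4^\ell Mt_k^\gamma\le\tfrac13\,2^{-2^k},\qquad
3K_1^24^{\ell(k+2)}R^{-2\ell}t_k^s\le\tfrac13\,2^{-2^{k+1}}.
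\]
By induction, $d_k\le2^{-2^k}$. Now $2^{-2^k}=t_{k+1}^a$ with $a=\log2/(2\log(1/t_0))$. Hence $[u(t)]_{R/2}\le N_k\le\mathrm{const}\cdot t^a$ for $t_{k+1}<t\le t_k$.
\end{proof}

The last estimate uses the gain $k^{-(m-j)}$ at the $k$-th step, as in \cite{TYz} and \cite{TY}.

\begin{proposition}\label{prop:uniq}
Let $0<a\le s$, $b>0$ and $b>\max_i\re\lambda_i(0)$. If $u,u'\in\mathcal E_a$ solve \eqref{eq:F} and $u-u'\in\mathcal E_b$, then $u=u'$ as germs.
\end{proposition}

\begin{proof}
Set $w=u-u'$ and $g=Cw$. By \eqref{eq:G2}, on some $(0,T)\times D_r$ we have $|g|\le H_0t^b$ and
\begin{equation}\label{eq:g}
|g|\le K_2t^a\max_{I_m}|\vartheta^j\partial_x^\alpha w| .
\end{equation}
Here $\Pi_+=0$. The $(j+1)$-th component of $A^ie_m$ vanishes for $i<m-1-j$. So that of $\rho^Ae_m$ is $O((\log\rho)^{m-1-j}\rho^{b-\gamma})$ for $\rho\ge1$.

Fix $\nu\ge1$ and set $r_k=r(1-k/(2\nu))$. If $k<\nu$ and $\|g(t)\|_{r_k}\le H_kt^{b+ak}$, then \eqref{eq:var} gives
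\[
\|\vartheta^jw(t)\|_{r_k}\le K_3H_k\,(ak+\gamma)^{-(m-j)}\,t^{b+ak}.
\]
We apply Cauchy's estimates and \eqref{eq:g}. Since $|\alpha|\le m-j$, we may take $H_{k+1}=K_4(\nu/(k+1))^mH_k$, with $K_4$ independent of $k$ and $\nu$. As $\nu^\nu\le e^\nu\nu!$, it follows that
\[
\|g(t)\|_{r/2}\le H_0\,(K_4e^mt^a)^\nu\,t^b .
\]
Letting $\nu\to\infty$, we get $g=0$ for small $t$. Then $w=0$ by \eqref{eq:var}.
\end{proof}

\section{Proof of Theorem~\ref{thm:F}}\label{sec:proof}

First we show that a solution as in (1) or (2) belongs to $\mathcal E_{a'}$ for some $a'>0$. For (1), this is Proposition~\ref{prop:gap}.

For (2), take a small open set in $D_R$ on which the number of distinct exponents is maximal. The exponents are holomorphic there. None of them has identically vanishing real part, since it would then be a constant $i\xi$ with $C(i\xi,\cdot)\equiv0$. So there is $x_0\in D_R$ with $\re\lambda_i(x_0)\neq0$ for all $i$. By Proposition~\ref{prop:gap}, applied at $x_0$, the functions $\vartheta^ju$, $j<m$, decay like a power of $t$ on a small polydisc $D'$ about $x_0$. By the two-constants theorem, there is $\omega>0$ such that $\|f\|_{R/2}\le(\sup_{D'}|f|)^\omega\|f\|_R^{1-\omega}$ for all bounded holomorphic $f$ on $D_R$. Hence $u\in\mathcal E_{a'}$ for some $a'>0$.

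\medskip
Next, fix $a\in(0,s]$ such that no $\re\lambda_i(0)$ lies in $(0,a]$ or in $\{2a,3a,\dots\}$. Let $u\in\mathcal E_{a'}$ be a solution with $0<a'<a$, and set $a''=\min(2a',a)$. Then $G[u]=O(t^{a''})$. By Lemma~\ref{lem:lin}, $u$ is the sum of an element of $\mathcal E_{a''}$ and a solution to $Cv=0$ in $\mathcal E_{a'}$, and the latter lies in $\mathcal E_a$. After finitely many such steps we get $u\in\mathcal E_a$. It remains to classify the solutions in $\mathcal E_a$ and to show that they lie in $\Ot_+$.

\medskip
Let $\mathcal H_k\subset\Ot_{ak}$ be the space of first components of $t^{A(x)}\Phi(x)$, where $\Phi$ is a holomorphic germ with values in the spectral subspace for $ak<\re\lambda<a(k+1)$. By Lemma~\ref{lem:lin}\,(ii),
\begin{equation}\label{eq:Hk}
\{v\in\mathcal E_{ak};\ Cv=0\}=\mathcal H_k\oplus\{v\in\mathcal E_{a(k+1)};\ Cv=0\}.
\end{equation}
Choose $N\geq2$ such that $b=a(N-1)>\max_i\re\lambda_i(0)$. Then $\mathcal H_k=0$ for $k\ge N-1$, and an element $h=(h_k)$ of $\bigoplus_{k\ge1}\mathcal H_k$ amounts to $\mu$ holomorphic germs. For each $g\in\Ot_{ak}$, fix a solution $J_kg\in\Ot_{ak}$ to $Cv=g$. Given $h$, we define
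\[
U_1=0,\qquad E_k=CU_k-G[U_k],\qquad U_{k+1}=U_k-J_kE_k+h_k .
\]
We have $E_1\in\Ot_a$ and $E_{k+1}=G[U_k]-G[U_{k+1}]$. By \eqref{eq:G2} and induction, $U_k\in\Ot_a$ and $E_k\in\Ot_{ak}$.

Substituting $u=U_N+t^bv$ in \eqref{eq:F}, we get
\[
C(\vartheta+b,x)v=t^{-b}\bigl(G[U_N+t^bv]-G[U_N]-E_N\bigr).
\]
This equation has singular coefficients even if $G$ is holomorphic. At $v=0$, its right hand side and the first derivatives of that side with respect to the jet of $v$ are $O(|t|^a)$. The second derivatives are $O(|t|^b)$. So (F1) and (F2) hold on a smaller domain. Theorem~\ref{thm:TY} gives a solution $u^h\in\Ot_a$ to \eqref{eq:F} with $u^h-U_N\in\Ot_b$. It is unique by Proposition~\ref{prop:uniq}.

If $h$ and $h'$ first differ at the index $k$, then $u^h-u^{h'}\equiv h_k-h'_k$ modulo $\mathcal E_{a(k+1)}$. By \eqref{eq:Hk}, the map $h\mapsto u^h$ is injective.

\medskip
Finally, let $u\in\mathcal E_a$ be any solution. We choose the $h_k$ inductively so that $u-U_k\in\mathcal E_{ak}$. This holds for $k=1$. If it holds for $k$, then by \eqref{eq:G2}
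\[
C(u-U_k+J_kE_k)=G[u]-G[U_k]=O(t^{a(k+1)}).
\]
By Lemma~\ref{lem:lin}\,(i) and \eqref{eq:Hk}, there is $h_k\in\mathcal H_k$ such that $u-U_k+J_kE_k-h_k\in\mathcal E_{a(k+1)}$. This function is $u-U_{k+1}$. At the step $N$ we obtain $u-u^h\in\mathcal E_b$, and Proposition~\ref{prop:uniq} gives $u=u^h$. This proves (1), (2) and (3). \qed

\end{document}
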